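\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ec}{\mathcal{E}_K}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ub}{\bar{u}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Sharp decay for oscillating wells]{Sharp decay of fractional Allen--Cahn layers \\ for degenerate wells with arbitrary oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

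\begin{abstract}
We determine the sharp decay rates of the heteroclinic minimizer of
\[
\frac14\iint_{\R^2\setminus(\R\setminus\Omega)^2}|u(x)-u(y)|^2K(x-y)\,dx\,dy+\int_\Omega W(u(x))\,dx
\]
and of its derivative, when~$K$ is any even kernel comparable to~$|x|^{-1-2s}$ and~$W''$ lies between two arbitrary powers near each well.

De~Pas, Dipierro and Valdinoci treated powers that differ by less than~$1$ and asked whether their upper bound for the derivative is optimal. We show that its exponent is optimal exactly when the difference is at most~$1/(1+2s)$, and we find the optimal exponent for every larger difference. These results follow from an asymptotic formula for the minimizer and a two-sided estimate for its maximal slope, both valid for all strictly convex wells.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem setting}
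This paper concerns the rate at which a one-dimensional phase transition with long-range interactions approaches the pure phases. The energy of a state~$u:\R\to\R$ in a bounded interval~$\Omega$ is
\begin{equation*}
\Ec(u;\Omega):=\frac14\iint_{\R^2\setminus(\R\setminus\Omega)^2}|u(x)-u(y)|^2K(x-y)\,dx\,dy+\int_\Omega W(u(x))\,dx .
\end{equation*}

We fix~$s\in(0,1)$ and~$0<\lambda\le\Lambda$. Our only requirements on the measurable kernel~$K$ are that, for a.e.~$x\in\R$,
\begin{gather}
K(x)=K(-x),\label{K1}\tag{K1}\\
\lambda|x|^{-1-2s}\le K(x)\le\Lambda|x|^{-1-2s}.\label{K2}\tag{K2}
\end{gather}

The function~$W:\R\to[0,+\infty)$ is a double-well potential, in the sense that
\begin{gather}
W\in C^{2,\vartheta}_{\rm loc}(\R)\ \text{ for some }\vartheta>0,\qquad W(\pm1)=W'(\pm1)=0,\label{W1}\tag{W1}\\
W>0\ \text{ in }(-1,1).\label{W2}\tag{W2}
\end{gather}
We use two conditions near the wells. The first comes from~\cite{DPDV,DDV}: for some~$\mu\in(0,1)$, some positive~$c_1,\dots,c_4$ and some~$\alpha\ge\beta\ge2$ and~$\gamma\ge\delta\ge2$,
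\begin{equation}\label{W3}\tag{W3}
\begin{cases}
c_1(1+t)^{\alpha-2}\le W''(t)\le c_2(1+t)^{\beta-2}&\text{for }t\in(-1,-1+\mu],\\
c_3(1-t)^{\gamma-2}\le W''(t)\le c_4(1-t)^{\delta-2}&\text{for }t\in[1-\mu,1).
\end{cases}
\end{equation}
The gaps~$\alpha-\beta$ and~$\gamma-\delta$ measure how much~$W''$ may oscillate. The second condition is implied by~\eqref{W3} and involves no rate: for some~$\mu\in(0,1)$,
\begin{equation}\label{W4}\tag{W4}
W'\text{ is strictly increasing in }[-1,-1+\mu]\text{ and in }[1-\mu,1].
\end{equation}

Transition layers for the fractional Laplacian were constructed in~\cite{PSV13,CS15}, and for general kernels and even non-degenerate potentials in~\cite{CP16}. When~$W''(\pm1)>0$, they approach the wells like~$|x|^{-2s}$, and finer expansions were obtained in~\cite{GM12,DPV15,DFV14} in the study of crystal dislocations. Decay under~\eqref{W3} was first investigated by De~Pas, Dipierro, Piccinini and Valdinoci~\cite{DPDV}. Their estimates were sharpened by De~Pas, Dipierro and Valdinoci~\cite{DDV}, which is the work closest to ours.

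\subsection{Main results}
Critical points of~$\Ec$ are weak solutions of
\begin{equation}\label{AC}
L_Ku=W'(u)\quad\text{in }\R,
\end{equation}
where
\[
L_Ku(x):=\int_0^{+\infty}\big(u(x+t)+u(x-t)-2u(x)\big)K(t)\,dt .
\]

\begin{defn}
We call~$u$ a \emph{class~A minimizer} if~$\Ec(u;\Omega)$ is finite and does not exceed~$\Ec(u+\varphi;\Omega)$, for all bounded open intervals~$\Omega$ and all~$\varphi\in C_0^\infty(\Omega)$. We denote by~$\X$ the set of measurable functions~$u:\R\to[-1,1]$ such that~$u(x)\to\pm1$ as~$x\to\pm\infty$.
\end{defn}

If~$u\in\X$ solves~\eqref{AC}, then~$-u(-x)$ solves the same problem for the potential~$W(-t)$. We therefore write all the estimates for~$x\to+\infty$. Their \emph{counterparts at~$-\infty$} are obtained by replacing~$1-u(x)$, $u'(x)$, $\gamma$ and~$\delta$ with~$1+u(-x)$, $u'(-x)$, $\alpha$ and~$\beta$.

The results of~\cite{DPDV,DDV} use an additional slow oscillation condition on the kernel, labeled~(K3) in~\cite{DDV}, which controls~$\sup_xK(\tau x)/K(x)$ as~$\tau\nearrow1$. In~\cite{DPDV} it may be replaced by the evenness of~$W$. The best estimates in those papers are the following.

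\begin{theorem}[{\cite[Theorem~1.5]{DPDV} and~\cite[Theorem~1.4]{DDV}}]\label{known}
Assume~\eqref{K1}, \eqref{K2}, the slow oscillation condition, \eqref{W1}, \eqref{W2} and~\eqref{W3}. Then~$\X$ contains a class~A minimizer~$\ub$, which is increasing and unique up to translations, and for large~$x$
\begin{equation}\label{old1}
1-\ub(x)\le Cx^{-\frac{2s}{\gamma-1}},\qquad \ub'(x)\ge c\,x^{-1-\frac{2s(\gamma-\delta+1)}{\gamma-1}}.
\end{equation}
If moreover
\begin{equation}\label{gap}
\max\{\alpha-\beta,\gamma-\delta\}<1,
\end{equation}
then, for large~$x$,
\begin{equation}\label{old2}
1-\ub(x)\ge c\,x^{-\frac{2s}{\delta-1}},\qquad \ub'(x)\le Cx^{-1-\frac{2s(\delta-\gamma+1)}{\delta-1}}.
\end{equation}
\end{theorem}

The first three of these four bounds are shown to be optimal in~\cite[Theorem~1.5]{DDV}, for the fractional Laplacian and under~\eqref{gap} and~$\min\{\beta,\delta\}\ge5$. Whether the fourth is optimal for oscillating wells is asked in~\cite[Remark~1.6]{DDV} and again in~\cite[Section~3]{survey}.

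Our first result improves the fourth bound, and removes both~\eqref{gap} and the slow oscillation condition. We set
\begin{equation}\label{star}
\nu:=\frac1{1+2s},\qquad \delta_*:=\max\{\delta,\gamma-\nu\},\qquad\beta_*:=\max\{\beta,\alpha-\nu\}.
\end{equation}

\begin{theorem}\label{main}
Assume~\eqref{K1}, \eqref{K2}, \eqref{W1}, \eqref{W2} and~\eqref{W3}, with arbitrary~$\alpha\ge\beta\ge2$ and~$\gamma\ge\delta\ge2$. Then~$\X$ contains a class~A minimizer~$\ub$, unique up to translations.

Moreover, there exist~$c$, $C$, $R>0$ such that, for all~$x\ge R$,
\begin{gather}
c\,x^{-\frac{2s}{\delta-1}}\le1-\ub(x)\le Cx^{-\frac{2s}{\gamma-1}},\label{new0}\\
c\,x^{-1-\frac{2s(\gamma-\delta+1)}{\gamma-1}}\le\ub'(x)\le Cx^{-1-\frac{2s(\delta_*-\gamma+1)}{\delta_*-1}}.\label{new1}
\end{gather}
The counterparts at~$-\infty$ also hold, with~$\beta_*$ in place of~$\delta_*$.
\end{theorem}

If~$\gamma-\delta\le\nu$, the upper bound in~\eqref{new1} agrees with that in~\eqref{old2}. If~$\gamma-\delta>\nu$, it no longer depends on~$\delta$ and reads
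\begin{equation*}
\ub'(x)\le Cx^{-1-\frac{4s^2}{(1+2s)(\gamma-1)-1}}.
\end{equation*}
This is strictly stronger than~\eqref{old2}, because~$\frac{\delta-\gamma+1}{\delta-1}=1-\frac{\gamma-2}{\delta-1}$ is strictly increasing in~$\delta$ when~$\gamma>2$. For instance, for~$s=1/2$, $\delta=5$ and~$\gamma=5.9$, the rate~$x^{-1-1/40}$ becomes~$x^{-1-5/44}$.

Our second result says that no further improvement is possible, whatever the kernel.

\begin{theorem}\label{optimal}
Let~$K$ satisfy~\eqref{K1} and~\eqref{K2}, and let~$\alpha\ge\beta>2$ and~$\gamma\ge\delta>2$. Then there is a potential satisfying~\eqref{W1}, \eqref{W2} and~\eqref{W3} whose minimizer~$\ub$ obeys
\begin{align}
\limsup_{x\to+\infty}x^{\frac{2s}{\gamma-1}}(1-\ub(x))&>0,&
\liminf_{x\to+\infty}x^{\frac{2s}{\delta-1}}(1-\ub(x))&<+\infty,\label{opt0}\\
\limsup_{x\to+\infty}x^{1+\frac{2s(\delta_*-\gamma+1)}{\delta_*-1}}\ub'(x)&>0,&
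\liminf_{x\to+\infty}x^{1+\frac{2s(\gamma-\delta+1)}{\gamma-1}}\ub'(x)&<+\infty,\label{opt1}
\end{align}
together with the four counterparts at~$-\infty$.
\end{theorem}

\begin{rem}
The exponents in Theorem~\ref{main} are optimal for~$\delta=2$ too. If~$\gamma=2$, the upper and lower bounds match. If~$\gamma>2$, a potential satisfying~\eqref{W3} with some~$\delta\in(2,\gamma)$ also satisfies it with~$\delta=2$, and the exponents are continuous in~$\delta$. The question in~\cite[Remark~1.6]{DDV} is thus answered for all values of the parameters: the exponent of the derivative bound in~\eqref{old2} is optimal if and only if~$\gamma-\delta\le\frac1{1+2s}$.
\end{rem}

Theorems~\ref{main} and~\ref{optimal} concern a class of potentials. We deduce them from a statement that is sharp for each single potential satisfying~\eqref{W4}. Let
\[
T(x):=\int_x^{+\infty}K(t)\,dt\qquad\text{for }x>0,
\]
and let~$x_*$ be given by~$2T(x_*)=-W'(1-\mu)$. The scalar equation
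\begin{equation}\label{defU}
W'(U(x))=-2T(x)
\end{equation}
defines an increasing homeomorphism~$U:[x_*,+\infty)\to[1-\mu,1)$. For~$x_*\le x<y$ and~$x_*\le a<b\le+\infty$, we put
\begin{equation}\label{defQ}
Q(x,y):=\frac{U(y)-U(x)}{y-x+x\,\big(U(y)-U(x)\big)^{\nu}},\qquad
\Psi(a,b):=\sup_{a<x<y<b}Q(x,y).
\end{equation}
These quantities are computed from~$K$ and~$W$ without solving~\eqref{AC}.

\begin{theorem}\label{general}
Assume~\eqref{K1}, \eqref{K2}, \eqref{W1}, \eqref{W2} and~\eqref{W4}. Then~$\X$ contains a class~A minimizer~$\ub$. It satisfies~$\ub'>0$, and every weak solution of~\eqref{AC} in~$\X$ is a translate of it.

Moreover,
\begin{equation}\label{asym}
\lim_{x\to+\infty}\frac{W'(\ub(x))}{T(x)}=-2 .
\end{equation}

In addition, there exist~$C>0$, depending only on~$s$, $\lambda$ and~$\Lambda$, and~$R>0$ such that, whenever~$R\le a<b\le+\infty$,
\begin{align}
\sup_{(a,b)}\ub'&\le C\,\Psi(a/2,2b),\label{up}\\
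\Psi(a,b)&\le C\sup_{(a/2,2b)}\ub'.\label{low}
\end{align}
\end{theorem}

In particular, for any~$p>0$, we have~$\ub'(x)=O(x^{-p})$ if and only if~$\Psi(x,+\infty)=O(x^{-p})$. In words, $\ub$ follows~$U$, except that a rise of height~$h$ near the point~$x$ needs a length of order at least~$xh^{\nu}$. This length is the origin of the threshold in~\eqref{star}.

\begin{rem}
Formula~\eqref{asym} also gives exact constants. If~$K(x)=|x|^{-1-2s}$ and~$(1-t)^{2-\gamma}W''(t)\to c_0>0$ as~$t\nearrow1$, then
\[
\lim_{x\to+\infty}x^{\frac{2s}{\gamma-1}}(1-\ub(x))=\Big(\frac{\gamma-1}{c_0s}\Big)^{\frac1{\gamma-1}}.
\]
For~$\gamma=2$ this is the leading term in~\cite{GM12,DPV15,DFV14}. For the fractional Laplacian and prescribed profiles with exact power tails, the limit~\eqref{asym} was computed in~\cite{recon}.
\end{rem}

We now comment on the proofs. The estimates in~\cite{DPDV,DDV} come from power-like barriers. We instead test the equation with cutoff functions, and obtain~\eqref{asym} by the classical Tauberian argument for monotone densities. For~\eqref{up} we touch~$\ub'$ from above by a function that blows up at the ends of an interval, as in the proof of the Harnack inequality of Caffarelli and Silvestre~\cite{CS09}. We then use the information that the nonlocal operator gives at the contact point, in the spirit of the nonlinear maximum principle of Constantin and Vicol~\cite{CV12}. This selects the scale at which the differentiated equation should be tested. For optimality, \cite{DDV} prescribes a profile and recovers the potential from it. Theorem~\ref{general} allows us to prescribe the potential directly.

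\subsection{Organization of the paper}
Section~\ref{secprel} contains some basic facts on~$L_K$, including the only regularity result that we quote. Theorems~\ref{general} and~\ref{main} are proved in Sections~\ref{secgen} and~\ref{secmain}. An oscillating well is built in Section~\ref{secwell} and used in Section~\ref{secopt} to prove Theorem~\ref{optimal}. Existence and uniqueness are treated in Appendix~\ref{appex}.

\section{Some preliminary results for~$L_K$}\label{secprel}

From now on~\eqref{K1}, \eqref{K2}, \eqref{W1} and~\eqref{W2} are in force. For an even kernel~$J\ge0$ we write
\[
\langle f,g\rangle_J:=\frac12\iint_{\R^2}(f(x)-f(y))(g(x)-g(y))J(x-y)\,dx\,dy .
\]
A bounded function~$u$ is a \emph{weak solution} of~\eqref{AC} if it has finite energy in bounded intervals and~$\langle u,\varphi\rangle_K+\int_\R W'(u)\varphi=0$ for all~$\varphi\in C_0^\infty(\R)$.

\begin{prop}[{\cite[Proposition~3.13]{CP16}, as stated in~\cite[Section~2]{DPDV}}]\label{reg}
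Every bounded weak solution of~\eqref{AC} belongs to~$C^{1+2s+\theta}(\R)$ for some~$\theta>0$.
\end{prop}

Let~$\varphi\in C^\infty_0(\R)$ and let~$f$ be bounded. Removing a neighborhood of the origin from the kernel, using Fubini's Theorem and passing to the limit, one finds
\begin{equation}\label{dual}
\langle f,\varphi\rangle_K=-\int_\R fL_K\varphi\qquad\text{and}\qquad\int_\R\varphi\,L_Kf=\int_\R fL_K\varphi .
\end{equation}
The first identity holds if~$f$ has finite energy in bounded intervals, and the second if~$f\in C^{2s+\theta}(\R)$. In particular, $\int_\R L_K\varphi=0$. It also follows that a bounded weak solution satisfies~\eqref{AC} pointwise, as well as
\begin{equation}\label{lin}
L_Ku'=W''(u)u'\quad\text{in }\R .
\end{equation}
Indeed, \eqref{lin} holds in the sense of distributions and both of its sides are continuous.

We fix once and for all~$\eta\in C_0^\infty((-1,1))$ with~$0\le\eta\le1$ and~$\eta=1$ in~$[-1/2,1/2]$, and we set
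\[
\eta_{z,r}(x):=\eta\Big(\frac{x-z}r\Big),\qquad\text{so that}\qquad\int_\R\eta_{z,r}\ge r .
\]

\begin{lemma}\label{cutoff}
There exists~$C>0$, depending only on~$s$ and~$\Lambda$, such that
\[
|L_K\eta_{z,r}(x)|\le\frac{Cr}{(r+|x-z|)^{1+2s}}\qquad\text{for all }x,z\in\R\text{ and }r>0.
\]
\end{lemma}

\begin{proof}
The second differences of~$\eta_{z,r}$ with step~$t$ are bounded by~$C\min\{1,t^2/r^2\}$, whence~$|L_K\eta_{z,r}|\le Cr^{-2s}$. This settles the case~$|x-z|\le2r$. Otherwise,
\[
0\le L_K\eta_{z,r}(x)=\int_\R\eta_{z,r}(y)K(x-y)\,dy\le2r\Lambda\,(|x-z|/2)^{-1-2s}.\qedhere
\]
\end{proof}

\begin{lemma}
For~$0<x\le y$,
\begin{gather}
\frac{\lambda}{2s}x^{-2s}\le T(x)\le\frac\Lambda{2s}x^{-2s},\label{T0}\\
\lambda y^{-1-2s}(y-x)\le T(x)-T(y)\le\Lambda x^{-1-2s}(y-x),\label{T1}\\
(y/x)^{2s\lambda/\Lambda}\le\frac{T(x)}{T(y)}\le(y/x)^{2s\Lambda/\lambda}.\label{T2}
\end{gather}
\end{lemma}

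\begin{proof}
The first two lines follow by integrating~\eqref{K2}. For the third, we integrate~$-(\ln T)'(t)=K(t)/T(t)$, which lies between~$\frac{2s\lambda}{\Lambda t}$ and~$\frac{2s\Lambda}{\lambda t}$ for a.e.~$t>0$.
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{secgen}

In this section we assume~\eqref{W4}. The existence, uniqueness and monotonicity of~$\ub$ are proved in Propositions~\ref{exist} and~\ref{unique}, so we only have to establish~\eqref{asym}, \eqref{up} and~\eqref{low}. We write
\[
v:=\ub'\qquad\text{and}\qquad V:=W''(\ub).
\]
Thus~$v>0$, $\int_\R v=2$ and~$L_Kv=Vv$. Here the positive constants~$c$ and~$C$ depend only on~$s$, $\lambda$ and~$\Lambda$, and may change from line to line.

\subsection{Proof of~\eqref{asym}}
Let~$G:=-W'(\ub)$ and~$e:=\ub-\sign$. By~\eqref{W4}, $G$ is decreasing near~$+\infty$. The function~$e$ is bounded and vanishes at~$\pm\infty$.

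If~$\varphi\in C_0^\infty((0,+\infty))$, the identity~$\int_\R L_K\varphi=0$ gives
\[
\int_\R\sign(y)\,L_K\varphi(y)\,dy=-2\int_{-\infty}^0L_K\varphi=-2\int_0^{+\infty}\varphi\,T .
\]
Hence, by~\eqref{AC} and~\eqref{dual},
\begin{equation}\label{tested}
\int_0^{+\infty}(G-2T)\varphi=-\int_\R e\,L_K\varphi .
\end{equation}

We fix~$\epsilon\in(0,1/4)$ and take~$\varphi_\pm:=\eta_{(1\pm\epsilon)x,\,\epsilon x}$. By Lemma~\ref{cutoff} and the Dominated Convergence Theorem, as~$x\to+\infty$,
\[
\Big|\int_\R e\,L_K\varphi_\pm\Big|\le C_\epsilon\,x^{1-2s}\int_\R\frac{|e(x\tau)|}{(1+|\tau|)^{1+2s}}\,d\tau=o(x^{1-2s}).
\]
Now~$\varphi_+$ is supported in~$(x,(1+2\epsilon)x)$ and~$\varphi_-$ in~$((1-2\epsilon)x,x)$, and both have integral at least~$\epsilon x$. Since~$G$ and~$T$ are decreasing, \eqref{tested} yields
\[
2T((1+2\epsilon)x)-o(x^{-2s})\le G(x)\le2T((1-2\epsilon)x)+o(x^{-2s}).
\]
By~\eqref{T0} and~\eqref{T2}, all the limit points of~$G(x)/(2T(x))$ lie between~$(1+2\epsilon)^{-2s\Lambda/\lambda}$ and~$(1-2\epsilon)^{-2s\Lambda/\lambda}$. Letting~$\epsilon\to0$ proves~\eqref{asym}.\qed

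\medskip

We restate this result in the form needed below. The map~$\sigma:=U^{-1}\circ\ub$ is an increasing homeomorphism between two neighborhoods of~$+\infty$, and~$2T(\sigma(x))=G(x)$. Thus~\eqref{asym} and~\eqref{T2} give~$\sigma(x)/x\to1$. We fix~$R_0\ge x_*$ such that, for all~$x\ge R_0$,
\begin{equation}\label{R0}
\ub(x)>1-\mu,\qquad|\sigma(x)-x|\le\frac x{10},\qquad\int_{-x/2}^{x/2}v\ge1,
\end{equation}
and we set~$R:=2R_0$. Then~$V\ge0$ in~$[R_0,+\infty)$ and, for~$R_0\le x<y$,
\begin{equation}\label{key}
\int_x^yv=U(\sigma(y))-U(\sigma(x)),\qquad\int_x^yVv=2T(\sigma(x))-2T(\sigma(y)).
\end{equation}

\subsection{Proof of~\eqref{up}}
It suffices to show that
\begin{equation}\label{uppoint}
v(z)\le C\,\Psi(z/2,2z)\qquad\text{for all }z\ge R .
\end{equation}

Let~$I:=(3z/4,5z/4)$ and
\[
d(y):=\frac z{16}-\frac{(y-z)^2}z .
\]
This function is positive and concave in~$I$, vanishes on~$\partial I$ and satisfies~$|d'|\le1/2$ in~$I$. Let~$x_0\in I$ be a maximum point of~$d^{1+2s}v$, and set
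\[
M:=v(x_0),\qquad\rho:=d(x_0)\in(0,z/16].
\]
Comparing with the value at~$z$, we see that
\begin{equation}\label{pick}
v(z)\le C\,(\rho/z)^{1+2s}M .
\end{equation}
The interval~$[x_0-\rho,x_0+\rho]$ is contained in~$I$, and~$d\ge\rho/2$ there. Therefore~$\phi:=M(\rho/d)^{1+2s}$ satisfies~$\phi(x_0)=M$ and
\begin{equation}\label{phi}
v\le\phi\le8M,\qquad0\le\phi''\le CM\rho^{-2}\qquad\text{in }[x_0-\rho,x_0+\rho].
\end{equation}

We claim that, for some~$C_0\ge1$ depending only on~$s$, $\lambda$ and~$\Lambda$,
\begin{equation}\label{mean}
2Mr-\int_{x_0-r}^{x_0+r}v\le C_0(1+M\rho)\Big(\frac r\rho\Big)^{1+2s}\qquad\text{for all }r\in(0,\rho].
\end{equation}
To see this, let~$D(t):=(\phi-v)(x_0+t)+(\phi-v)(x_0-t)$, which is nonnegative for~$t\in[0,\rho]$. We split the integral defining~$L_Kv(x_0)$ at~$t=\rho$, and use~\eqref{phi} and~$\int_\R v=2$. This gives
\[
0\le V(x_0)M=L_Kv(x_0)\le\int_0^\rho\big(CM\rho^{-2}t^2-D(t)\big)K(t)\,dt+2\Lambda\rho^{-1-2s}.
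\]
Consequently,
\[
\lambda r^{-1-2s}\int_0^rD\le\int_0^\rho DK\le C(1+M\rho)\rho^{-1-2s}.
\]
Since~$\phi$ is convex, $\int_0^rD$ is at least the left-hand side of~\eqref{mean}, and the claim follows.

We first use~\eqref{mean} with~$r=\epsilon_0\rho$, where~$\epsilon_0:=C_0^{-1/(2s)}$. We find~$2\epsilon_0M\rho-2\le\epsilon_0(1+M\rho)$, that is,
\[
M\rho\le C_1:=1+2/\epsilon_0 .
\]
Next we choose
\[
\kappa:=\min\Big\{\frac1{C_0(1+C_1)},\frac1{4^{2s}C_1}\Big\},\qquad r:=\rho\,(\kappa M\rho)^{\frac1{2s}}\le\frac\rho4,\qquad h:=\int_{x_0-r}^{x_0+r}v .
\]
With this choice,
\begin{equation}\label{scale}
(r/\rho)^{1+2s}=\kappa Mr,
\end{equation}
so the right-hand side of~\eqref{mean} is at most~$Mr$. Recalling also~\eqref{phi} and~\eqref{scale}, we obtain
\begin{equation}\label{height}
Mr\le h\le16Mr\qquad\text{and}\qquad h^\nu\le Cr/\rho .
\end{equation}

Now we test~$L_Kv=Vv$ with~$\eta_{x_0,2r}$, which equals~$1$ in~$[x_0-r,x_0+r]$ and is supported where~$V\ge0$. We apply Lemma~\ref{cutoff}, using~$v\le8M$ in~$[x_0-\rho,x_0+\rho]$ and~$\int_\R v=2$ for the rest of the line. By~\eqref{scale},
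\begin{equation}\label{force}
\int_{x_0-r}^{x_0+r}Vv\le\int_\R v\,L_K\eta_{x_0,2r}\le CMr^{1-2s}+Cr\rho^{-1-2s}\le Cr\rho^{-1-2s}.
\end{equation}

Let~$\tilde x:=\sigma(x_0-r)$ and~$\tilde y:=\sigma(x_0+r)$. These points lie in~$(z/2,2z)$ by~\eqref{R0}. From~\eqref{key}, \eqref{T1} and~\eqref{force} we get
\[
U(\tilde y)-U(\tilde x)=h\qquad\text{and}\qquad\tilde y-\tilde x\le C(z/\rho)^{1+2s}r .
\]
Also, $\tilde xh^\nu\le C(z/\rho)r\le C(z/\rho)^{1+2s}r$ by~\eqref{height}. Hence, by~\eqref{height} and~\eqref{pick},
\[
Q(\tilde x,\tilde y)\ge c\Big(\frac\rho z\Big)^{1+2s}\frac hr\ge c\Big(\frac\rho z\Big)^{1+2s}M\ge c\,v(z),
\]
which proves~\eqref{uppoint}.\qed

\subsection{Proof of~\eqref{low}}
Let~$R\le\tilde x<\tilde y$. We will show that
\begin{equation}\label{lowpoint}
v(\xi)\ge c\,Q(\tilde x,\tilde y)\qquad\text{for some }\xi\in(\tilde x/2,2\tilde y),
\end{equation}
which implies~\eqref{low}. Set~$x:=\sigma^{-1}(\tilde x)$, $y:=\sigma^{-1}(\tilde y)$ and~$h:=U(\tilde y)-U(\tilde x)$. By~\eqref{R0} and~\eqref{key}, we have~$x>R_0$, $[x,y]\subset(\tilde x/2,2\tilde y)$ and~$\int_x^yv=h$. By the Mean Value Theorem, it is then enough to prove that
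\begin{equation}\label{length}
y-x\le C\big(\tilde y-\tilde x+\tilde xh^\nu\big).
\end{equation}

If~$y\ge2x$, then~$\tilde y-\tilde x\ge\frac9{10}y-\frac{11}{10}x\ge\frac y3$ and we are done.

If~$y<2x$, let~$r:=(y-x)/2$ and~$\varphi:=\eta_{x+r,r}$. We have~$L_K\varphi\ge-Cr^{-2s}$ in~$(x,y)$ and~$L_K\varphi\ge0$ outside~$(x,y)$. In~$[-x/2,x/2]$ we have the better bound~$L_K\varphi\ge\lambda r(3x)^{-1-2s}$. Thus~\eqref{T1}, \eqref{key} and~\eqref{R0} give
\[
2\Lambda\tilde x^{-1-2s}(\tilde y-\tilde x)\ge\int_x^yVv\ge\int_\R\varphi\,Vv=\int_\R v\,L_K\varphi\ge\lambda r(3x)^{-1-2s}-Cr^{-2s}h .
\]
Since~$x\le2\tilde x$, we deduce that
\[
r\le C(\tilde y-\tilde x)+C(\tilde xh^\nu)^{1+2s}r^{-2s}.
\]
Either~$r\le\tilde xh^\nu$, or the last term is at most~$C\tilde xh^\nu$. In both cases~\eqref{length} holds.\qed

\section{Proof of Theorem~\ref{main}}\label{secmain}

We start with a pointwise lower bound for the derivative, which needs only~\eqref{W4}. We keep the notation of Section~\ref{secgen}.

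\begin{lemma}\label{barrier}
There exists~$c>0$ such that, for all~$x\ge R$,
\[
\ub'(x)\ge c\,x^{-1-2s}\Big(x^{-2s}+\max_{[x/2,3x/2]}V\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
Let~$\varphi:=\eta_{x,x/2}$ and let~$m>0$ be the largest number such that~$f:=v-m\varphi\ge0$. Then~$v(x)\ge m$, and~$f$ vanishes at some~$x_0\in(x/2,3x/2)$, where~$v(x_0)\le m$. Since~$f=v$ in~$[-x/2,x/2]$, we infer from~\eqref{R0} and Lemma~\ref{cutoff} that
\[
\lambda(2x)^{-1-2s}\le L_Kf(x_0)=V(x_0)v(x_0)-mL_K\varphi(x_0)\le m\big(V(x_0)+Cx^{-2s}\big).\qedhere
\]
\end{proof}

We now assume~\eqref{W3}, and allow the constants to depend on~$W$. Existence and uniqueness follow from Theorem~\ref{general}, and by reflection it suffices to prove the estimates at~$+\infty$. We set~$g(w):=-W'(1-w)$. Then~$g(0)=0$ and, for~$0\le a\le b\le\mu$,
\begin{equation}\label{g}
\frac{c_3}{\gamma-1}\big(b^{\gamma-1}-a^{\gamma-1}\big)\le g(b)-g(a)\le\frac{c_4}{\delta-1}\big(b^{\delta-1}-a^{\delta-1}\big).
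\end{equation}

\subsection{Proof of~\eqref{new0}}
Let~$x$ be large and let~$w$ be either~$1-\ub(x)$ or~$1-U(x)$. By~\eqref{asym}, \eqref{defU} and~\eqref{T0}, we have~$cx^{-2s}\le g(w)\le Cx^{-2s}$. Hence~\eqref{g}, with~$a=0$, yields
\begin{equation}\label{both}
c\,x^{-\frac{2s}{\delta-1}}\le w\le Cx^{-\frac{2s}{\gamma-1}},
\end{equation}
which contains~\eqref{new0}.\qed

\subsection{Proof of~\eqref{new1}}
By~\eqref{W3} and~\eqref{new0}, for large~$x$,
\[
x^{-2s}+\max_{[x/2,3x/2]}V\le Cx^{-\frac{2s(\delta-2)}{\gamma-1}}.
\]
The lower bound in~\eqref{new1} then follows from Lemma~\ref{barrier}.

For the upper bound, let
\[
b_*:=x^{-\frac{2s}{\delta_*-1}}.
\]
In view of~\eqref{uppoint}, it suffices to check that, for large~$x$ and all~$y>x$,
\begin{equation}\label{Qclaim}
Q(x,y)\le Cx^{-1}b_*^{\delta_*-\gamma+1}.
\end{equation}
Set~$b:=1-U(x)$ and~$a:=1-U(y)$. By~\eqref{T1}, \eqref{defU} and~\eqref{g},
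\[
2\Lambda x^{-1-2s}(y-x)\ge g(b)-g(a)\ge\frac{c_3}{\gamma-1}\,b^{\gamma-2}(b-a).
\]
Keeping either term in the denominator of~$Q$, and writing~$x^{-2s}=b_*^{\delta_*-1}$, we get
\begin{equation}\label{two}
Q(x,y)\le Cx^{-1}\min\big\{b_*^{\delta_*-1}b^{2-\gamma},\ b^{1-\nu}\big\}.
\end{equation}

If~$\delta_*=\delta$, then~$b\ge cb_*$ by~\eqref{both}, and the first entry in~\eqref{two} gives~\eqref{Qclaim}. If~$\delta_*=\gamma-\nu$, then~$1-\nu=\delta_*-\gamma+1$. In this case~\eqref{Qclaim} follows from the first entry when~$b\ge b_*$, and from the second when~$b<b_*$.\qed

\begin{rem}
The same tools apply to wells that vanish to infinite order. For example, if~$W(t)=e^{-1/(1-t)}$ for~$t<1$ close to~$1$, then~\eqref{asym} gives~$(1-\ub(x))\ln x\to\frac1{2s}$, and both~$W''(\ub(x))$ and~$W''(U(x))$ are comparable to~$x^{-2s}\ln^2x$. Since~$U'=2K/W''(U)$ a.e., \eqref{uppoint} and Lemma~\ref{barrier} show that~$\ub'(x)$ is comparable to~$1/(x\ln^2x)$.
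\end{rem}

\section{Towards the optimality statements}\label{secwell}

In this section~$\gamma>\delta>2$. We build a well whose second derivative equals the lower power in~\eqref{W3}, except on a sparse sequence of intervals where it reaches the upper power. We write~$A\asymp B$ if~$A/B$ lies between two positive constants independent of the index~$k$.

\subsection{Notations}
Let~$\zeta\in C_0^\infty((0,1))$ be nonnegative, with integral~$1$. Let~$(m_k)_{k\ge0}$ be a sequence with values in~$\{\gamma,\delta,\delta_*\}\subset[\delta,\gamma]$ that takes each of these values infinitely often. We set
\[
\epsilon_0:=\frac1{16},\qquad\epsilon_{k+1}:=\epsilon_k^\gamma,\qquad\ell_k:=\epsilon_k^{m_k-\delta+1}.
\]
Notice that~$\epsilon_{k+1}\le\epsilon_k/16$ and~$\epsilon_k^{\gamma-\delta+1}\le\ell_k\le\epsilon_k$. For~$w\ge0$ and~$t\in\R$ we define
\begin{gather}
\omega(w):=w^{\gamma-2}+\sum_{k\ge0}\epsilon_k^{\delta-2}\,\zeta\Big(\frac{w-\epsilon_k}{\ell_k}\Big),\label{omega}\\
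g(w):=\int_0^w\omega,\qquad W_+(t):=\int_0^{(1-t)_+}g .\notag
\end{gather}
The~$k$-th term of the sum in~\eqref{omega} is supported in~$(\epsilon_k,\epsilon_k+\ell_k)\subset(\epsilon_k,2\epsilon_k)$, so these terms have disjoint supports.

\subsection{Properties of~$W_+$}

\begin{lemma}\label{admiss}
The function~$W_+$ is positive in~$(-\infty,1)$ and belongs to~$C^{2,\vartheta}_{\rm loc}(\R)$, with~$\vartheta:=\min\{1,\frac{\delta-2}{\gamma-\delta+1}\}$. Moreover,
\[
(1-t)^{\gamma-2}\le W_+''(t)\le(1+\max\zeta)(1-t)^{\delta-2}\qquad\text{for all }t\in[0,1).
\]
\end{lemma}

\begin{proof}
We have~$W_+''(t)=\omega((1-t)_+)$. The positivity and the two bounds are clear from~\eqref{omega}. The~$C^{0,\vartheta}$-seminorm of the~$k$-th term of the sum is
\[
\epsilon_k^{\delta-2}\ell_k^{-\vartheta}[\zeta]_{C^{0,\vartheta}}\le[\zeta]_{C^{0,\vartheta}}.
\]
The sum equals the supremum of its terms, so its seminorm has the same bound. Finally, $w^{\gamma-2}$ is locally of class~$C^{0,\vartheta}$ in~$[0,+\infty)$, because~$\vartheta\le\min\{1,\gamma-2\}$.
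\end{proof}

\begin{lemma}
For all~$k\ge0$,
\begin{gather}
g(\epsilon_k)\asymp\epsilon_k^{\gamma-1},\qquad g(w)\asymp\epsilon_k^{m_k-1}\quad\text{for }w\in[\epsilon_k+\ell_k,3\epsilon_k],\label{size}\\
g(\epsilon_k+\ell_k)\ge\tfrac32\,g(\epsilon_k),\qquad g(3\epsilon_k)-g(2\epsilon_k)\asymp\epsilon_k^{\gamma-1}.\label{incr}
\end{gather}
\end{lemma}

\begin{proof}
The~$k$-th term of the sum in~\eqref{omega} has integral~$\epsilon_k^{m_k-1}\ge\epsilon_k^{\gamma-1}$. The later terms have total integral
\[
\sum_{j>k}\epsilon_j^{m_j-1}\le\sum_{j>k}\epsilon_j\le2\epsilon_k^\gamma\le\epsilon_k^{\gamma-1},
\]
and the earlier ones vanish in~$[0,3\epsilon_k]$. This gives~\eqref{size}. It also gives~$g(\epsilon_k)\le2\epsilon_k^{\gamma-1}$, and hence the first claim in~\eqref{incr}. The second holds because~$\omega(w)=w^{\gamma-2}$ in~$[2\epsilon_k,3\epsilon_k]$.
\end{proof}

\section{Proof of Theorem~\ref{optimal}}\label{secopt}

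If~$\gamma>\delta$ we take~$W_+$ from Section~\ref{secwell}, and if~$\gamma=\delta$ we take~$W_+(t):=|1-t|^\gamma$. We define~$W_-$ in the same way from~$\alpha$ and~$\beta$. Given~$\chi\in C^\infty(\R,[0,1])$ with~$\chi=0$ in~$(-\infty,-1/2]$ and~$\chi=1$ in~$[1/2,+\infty)$, we set
\[
W(t):=\chi(t)W_+(t)+(1-\chi(t))W_-(-t).
\]
By Lemma~\ref{admiss}, $W$ satisfies~\eqref{W1}, \eqref{W2} and~\eqref{W3} with~$\mu=1/2$. Let~$\ub$ be its minimizer.

By reflection, we only need to argue at~$+\infty$. If~$\gamma=\delta$, the upper and lower rates in Theorem~\ref{main} coincide and there is nothing to prove. We therefore suppose that~$\gamma>\delta$, so that~$g(w)=-W'(1-w)$ for~$w\in[0,1/2]$. Throughout, $k$ is large. By~\eqref{asym}, \eqref{defU} and~\eqref{T0}, for small~$w>0$,
\begin{equation}\label{position}
x\asymp g(w)^{-\frac1{2s}}\qquad\text{if }1-\ub(x)=w\ \text{ or }\ 1-U(x)=w .
\end{equation}

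\subsection{Proof of~\eqref{opt0}}
Let~$1-\ub(x_k)=\epsilon_k$. By~\eqref{size} and~\eqref{position}, we have~$1-\ub(x_k)\asymp x_k^{-2s/(\gamma-1)}$, which is the first claim. For the second, we take~$k$ with~$m_k=\delta$ and let~$1-\ub(y_k)=2\epsilon_k$. The same formulas give~$1-\ub(y_k)\asymp y_k^{-2s/(\delta-1)}$.\qed

\subsection{Proof of~\eqref{opt1}}
For the first claim, we take~$k$ with~$m_k=\delta_*$ and define~$x_k<y_k$ by
\[
1-U(x_k)=3\epsilon_k,\qquad1-U(y_k)=2\epsilon_k .
\]
By~\eqref{size} and~\eqref{position}, $x_k^{2s}\asymp y_k^{2s}\asymp\epsilon_k^{1-\delta_*}$. Then~\eqref{T1}, \eqref{defU} and~\eqref{incr} give
\[
y_k-x_k\le Cy_k^{1+2s}\big(g(3\epsilon_k)-g(2\epsilon_k)\big)\le Cx_k\epsilon_k^{\gamma-\delta_*}.
\]
Since~$\gamma-\delta_*\le\nu$, we also have~$x_k\epsilon_k^\nu\le x_k\epsilon_k^{\gamma-\delta_*}$. Thus~\eqref{lowpoint} provides~$z_k\in(x_k/2,2y_k)$ such that
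\[
\ub'(z_k)\ge c\,Q(x_k,y_k)\ge c\,x_k^{-1}\epsilon_k^{\delta_*-\gamma+1}\asymp z_k^{-1-\frac{2s(\delta_*-\gamma+1)}{\delta_*-1}}.
\]

For the second claim, we take~$k$ with~$m_k=\gamma$ and now define~$x_k<y_k$ by
\[
1-\ub(x_k)=\epsilon_k+\ell_k,\qquad1-\ub(y_k)=\epsilon_k .
\]
Here~$x_k^{2s}\asymp y_k^{2s}\asymp\epsilon_k^{1-\gamma}$. By~\eqref{asym} and~\eqref{incr} we have~$T(x_k)/T(y_k)\ge4/3$, so~\eqref{T2} yields~$y_k-x_k\ge cx_k$. The Mean Value Theorem then provides~$z_k\in(x_k,y_k)$ such that
\[
\ub'(z_k)=\frac{\ell_k}{y_k-x_k}\le Cx_k^{-1}\epsilon_k^{\gamma-\delta+1}\asymp z_k^{-1-\frac{2s(\gamma-\delta+1)}{\gamma-1}}.
\]
In both cases~$z_k\to+\infty$, and the proof is complete.\qed

\appendix

\section{Existence and uniqueness of the layer}\label{appex}

We show here that, under~\eqref{K1} and~\eqref{K2}, the layer exists without the slow oscillation condition and without any symmetry of~$W$. We apply the monotone rearrangement method of Alberti and Bellettini~\cite{AB98} to truncated kernels, and then pass to the limit. For~$j\ge1$, let
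\[
K_j:=K\one_{(-j,j)}\qquad\text{and}\qquad F_j(u):=\frac12\langle u,u\rangle_{K_j}+\int_\R W(u).
\]

\begin{lemma}\label{trunc}
The functional~$F_j$ has a finite minimum in~$\X$. It is attained at a nondecreasing function~$u_j$ such that~$xu_j(x)\ge0$ for all~$x\in\R$.
\end{lemma}

\begin{proof}
Let~$u\in\X$. For~$t\in(-1,1)$, the set~$E_t:=\{u>t\}$ differs from~$(0,+\infty)$ by a bounded set. Hence
\[
X(t):=\int_\R\big(\one_{(0,+\infty)}-\one_{E_t}\big)
\]
is finite, nondecreasing and right-continuous. The nondecreasing function
\[
u^*(x):=-1+|\{t\in(-1,1):X(t)<x\}|
\]
belongs to~$\X$ and satisfies~$\{u^*>t\}=(X(t),+\infty)$. For~$-1<a<b<1$, the sets~$\{a<u\le b\}$ and~$\{a<u^*\le b\}$ both have measure~$X(b)-X(a)$. As~$W(\pm1)=0$, it follows that~$\int_\R W(u^*)=\int_\R W(u)$.

Furthermore, for each~$h\in\R$,
\begin{align*}
\int_\R\big(u(x+h)-u(x)\big)_+^2\,dx&=2\iint_{-1<a<b<1}\int_\R\big(\one_{E_b}(x+h)-\one_{E_a}(x)\big)_+\,dx\,da\,db\\
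&\ge2\iint_{-1<a<b<1}\big(h+X(a)-X(b)\big)_+\,da\,db,
\end{align*}
with equality when~$u$ is replaced by~$u^*$. We integrate against the even kernel~$K_j(h)$ and conclude that~$F_j(u^*)\le F_j(u)$.

The infimum of~$F_j$ is finite, as one sees from a Lipschitz function equal to~$\sign x$ for~$|x|\ge1$. After rearranging and translating, we may take a minimizing sequence of nondecreasing functions with~$xu(x)\ge0$. By Helly's Theorem, a subsequence converges pointwise to some~$u_j$, and Fatou's Lemma gives~$F_j(u_j)\le\inf_\X F_j$. Since~$W(u_j)$ is integrable, \eqref{W2} and the sign condition force~$u_j\in\X$.
\end{proof}

\begin{prop}\label{exist}
There exists a class~A minimizer in~$\X$.
\end{prop}

\begin{proof}
Up to a subsequence, the functions~$u_j$ of Lemma~\ref{trunc} converge pointwise to a nondecreasing~$u:\R\to[-1,1]$ with~$xu(x)\ge0$.

We first check that~$u$ has finite energy in bounded intervals. Let~$\psi\in C_0^\infty(\R,[0,1])$. Since~$(1-t\psi^2)u_j\in\X$ for~$t\in[0,1]$, minimality gives
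\[
\langle u_j,\psi^2u_j\rangle_{K_j}\le-\int_\R W'(u_j)\psi^2u_j .
\]
By the identity~$(a-b)(p^2a-q^2b)=(pa-qb)^2-ab(p-q)^2$, we deduce that
\[
\langle\psi u_j,\psi u_j\rangle_{K_j}\le\langle\psi,\psi\rangle_K+\max_{[-1,1]}|W'|\int_\R\psi^2 .
\]
Thus~$\langle\psi u,\psi u\rangle_K<+\infty$ by Fatou's Lemma. Taking~$\psi=1$ in a neighborhood of~$\overline\Omega$, and recalling that~$u$ is bounded, we get~$\Ec(u;\Omega)<+\infty$.

Next, let~$\varphi\in C_0^\infty(\R)$. Truncating a function at the levels~$\pm1$ does not increase~$F_j$, so~$F_j(u_j+\varphi)\ge F_j(u_j)$. By the first identity in~\eqref{dual}, which holds for~$K_j$ as well, this means that
\[
\frac12\langle\varphi,\varphi\rangle_{K_j}-\int_\R u_jL_{K_j}\varphi+\int_\R\big(W(u_j+\varphi)-W(u_j)\big)\ge0 .
\]
Since~$\|L_{K_j}\varphi-L_K\varphi\|_{L^1(\R)}\le4T(j)\|\varphi\|_{L^1(\R)}$, we can let~$j\to+\infty$ and obtain
\begin{equation}\label{minineq}
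\frac12\langle\varphi,\varphi\rangle_K-\int_\R uL_K\varphi+\int_\R\big(W(u+\varphi)-W(u)\big)\ge0 .
\end{equation}
The left-hand side equals~$\Ec(u+\varphi;\Omega)-\Ec(u;\Omega)$ when~$\varphi$ is supported in~$\Omega$. Hence~$u$ is a class~A minimizer.

Finally, let~$l\in[0,1]$ be the limit of~$u$ at~$+\infty$. Translating~$\varphi$ to~$+\infty$ in~\eqref{minineq} and using~$\int_\R L_K\varphi=0$, we find
\[
\frac12\langle\varphi,\varphi\rangle_K+\int_\R\big(W(l+\varphi)-W(l)\big)\ge0 .
\]
Suppose that~$l<1$, so that~$W(l)>0$. Let~$\psi\in C^\infty_0((-A-1,A+1))$ take values in~$[0,1-l]$ and equal~$1-l$ in~$[-A,A]$. For~$A$ large, $B:=\int_\R(W(l)-W(l+\psi))$ is positive. The choice~$\varphi(x):=\psi(x/\rho)$ then gives~$B\rho\le C\rho^{1-2s}$ for all~$\rho>0$, which is false. So~$l=1$, and in the same way~$u\to-1$ at~$-\infty$.
\end{proof}

Class~A minimizers in~$\X$ are weak solutions of~\eqref{AC}, so their uniqueness is contained in the next statement. The proof is the usual sliding argument, used in this context in~\cite{CS15,CP16,DPDV}.

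\begin{prop}\label{unique}
Assume~\eqref{W4}, and let~$u_1$, $u_2\in\X$ be weak solutions of~\eqref{AC}. Then~$u_1$ is a translate of~$u_2$, and~$u_1'>0$.
\end{prop}

\begin{proof}
Both functions are pointwise solutions by Proposition~\ref{reg}. We have~$u_1(0)>-1$, since otherwise~$L_Ku_1(0)=0$ at a global minimum, and~$u_1$ would be constant. We choose~$N$ such that~$u_1\le-1+\mu$ in~$(-\infty,-N]$ and~$u_2\ge1-\mu$ in~$[N,+\infty)$. Let
\[
f_t:=u_2(\cdot+t)-u_1\qquad\text{and}\qquad S:=\{t\in\R:\inf f_t<0\}.
\]
The set~$S$ is open and contains all sufficiently negative~$t$.

If~$t\in S$, then~$f_t$ attains a negative minimum at some~$x_t$, and~$L_Kf_t(x_t)\ge0$. Thus
\[
u_2(x_t+t)<u_1(x_t)\qquad\text{and}\qquad W'(u_2(x_t+t))\ge W'(u_1(x_t)).
\]
By~\eqref{W4}, this forces~$u_1(x_t)>-1+\mu$ and~$u_2(x_t+t)<1-\mu$. Hence
\begin{equation}\label{slide}
-N<x_t<N-t .
\end{equation}
In particular, $\bar t:=\sup S$ is finite, and~$f_t\ge0$ for all~$t\ge\bar t$.

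We take~$t_k\in S$ converging to~$\bar t$. By~\eqref{slide}, a subsequence of~$x_{t_k}$ converges to a point~$\bar x$, at which~$f_{\bar t}(\bar x)=0$. The equation gives~$L_Kf_{\bar t}(\bar x)=0$, and so~$f_{\bar t}\equiv0$ because~$K>0$. Therefore~$u_1=u_2(\cdot+\bar t)$.

The inequality~$f_t\ge0$ for~$t\ge\bar t$ now says that~$u_1'\ge0$. If~$u_1'$ vanished at a point, \eqref{lin} would give~$L_Ku_1'=0$ there. Then~$u_1'\equiv0$, which is impossible for~$u_1\in\X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB98}
G.~Alberti and G.~Bellettini,
\emph{A nonlocal anisotropic model for phase transitions. Part~I: the optimal profile problem},
Math. Ann. \textbf{310} (1998), 527--560.

\bibitem{CS15}
X.~Cabr\'e and Y.~Sire,
\emph{Nonlinear equations for fractional Laplacians~II: existence, uniqueness, and qualitative properties of solutions},
Trans. Amer. Math. Soc. \textbf{367} (2015), 911--941.

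\bibitem{CS09}
L.~Caffarelli and L.~Silvestre,
\emph{Regularity theory for fully nonlinear integro-differential equations},
Comm. Pure Appl. Math. \textbf{62} (2009), 597--638.

\bibitem{CV12}
P.~Constantin and V.~Vicol,
\emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications},
Geom. Funct. Anal. \textbf{22} (2012), 1289--1321.

\bibitem{CP16}
M.~Cozzi and T.~Passalacqua,
\emph{One-dimensional solutions of non-local Allen--Cahn-type equations with rough kernels},
J. Differential Equations \textbf{260} (2016), 6638--6696.

\bibitem{DPDV}
F.~De~Pas, S.~Dipierro, M.~Piccinini and E.~Valdinoci,
\emph{Heteroclinic connections for fractional Allen--Cahn equations with degenerate potentials},
arXiv:2505.20054.

\bibitem{DDV}
F.~De~Pas, S.~Dipierro and E.~Valdinoci,
\emph{Optimal decay of heteroclinic solutions of the fractional Allen--Cahn equation with a degenerate potential},
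arXiv:2604.06721.

\bibitem{recon}
F.~De~Pas, S.~Dipierro and E.~Valdinoci,
\emph{Reconstructing double-well potentials from transition layers in long-range phase coexistence models},
arXiv:2604.06717.

\bibitem{survey}
F.~De~Pas, S.~Dipierro and E.~Valdinoci,
\emph{Long-range phase coexistence models with degenerate potentials},
arXiv:2604.10909.

\bibitem{DFV14}
S.~Dipierro, A.~Figalli and E.~Valdinoci,
\emph{Strongly nonlocal dislocation dynamics in crystals},
Comm. Partial Differential Equations \textbf{39} (2014), 2351--2387.

\bibitem{DPV15}
S.~Dipierro, G.~Palatucci and E.~Valdinoci,
\emph{Dislocation dynamics in crystals: a macroscopic theory in a fractional Laplace setting},
Comm. Math. Phys. \textbf{333} (2015), 1061--1105.

\bibitem{GM12}
M.~d.~M.~Gonz\'alez and R.~Monneau,
\emph{Slow motion of particle systems as a limit of a reaction-diffusion equation with half-Laplacian in dimension one},
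Discrete Contin. Dyn. Syst. \textbf{32} (2012), 1255--1286.

\bibitem{PSV13}
G.~Palatucci, O.~Savin and E.~Valdinoci,
\emph{Local and global minimizers for a variational energy involving a fractional norm},
Ann. Mat. Pura Appl. (4) \textbf{192} (2013), 673--718.

\end{thebibliography}

\end{document}
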